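\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem*{thmnonum}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{rem}{Remark}

\newcommand{\SL}{{\rm SL}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Li}{{\rm Li}}
\newcommand{\RE}{{\rm Re}}
\newcommand{\IM}{{\rm Im}}

\begin{document}

\title[The least prime represented by a quadratic form]{The least prime
represented by a positive-definite quadratic form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large the least prime represented by a primitive
positive-definite quadratic form in $k \geq 3$ variables can be, in terms of
the discriminant $D$. For $k \geq 4$ we prove that such a form represents an
odd prime $p \leq c_{k} D + O(D^{1 - 1/500})$, where $c_{k}$ is explicit and
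best possible. For example, $c_{4} = 1/64$. For ternary forms we prove a prime
number theorem in the range $X \geq D^{1+\epsilon}$, where the exponent $1$ is
again best possible.

The proofs combine an estimate for the Petersson norm of the cuspidal part of a
ternary theta series, a study of the layers of a lattice on which the form has
a fixed prime divisor, and the recently established zero-free half-plane for
Dirichlet $L$-functions.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}
\label{intro}

Dirichlet proved in 1837 that every reduced residue class contains infinitely
many primes, and in 1882 Weber proved the same for the set of values of a
primitive positive-definite binary quadratic form. Each theorem invites the
question of when the first prime appears. For residue classes modulo $q$,
Linnik \cite{Linnik} showed in 1944 that it appears before a fixed power of
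$q$. For binary forms of discriminant $-D$, the first unconditional bound with
an explicit exponent was $O(D^{694})$, due to Thorner and Zaman \cite{TZ}.
Ditchen \cite{Ditchen} and Sardari \cite{Sardari} obtained much smaller bounds
in various averaged senses.

Our subject is the same question in three or more variables. Let
\[
  Q(x) = \tfrac{1}{2} x^{T} A x
\]
be a positive-definite form in $k$ variables, where $A$ is a symmetric integer
matrix with even diagonal, and let $D = \det A$ be its discriminant. We call
$Q$ \emph{primitive} if its values have no common factor. Let $P(Q)$ be the
least prime that is represented by $Q$ and does not divide $2D$.

One way to bound $P(Q)$ is to restrict $Q$ to a binary sublattice. Another is
to go far enough out that $Q$ represents \emph{every} integer satisfying
suitable local conditions, and then to look for a prime satisfying those
conditions. The basic result on how far one must go is due to Watson
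\cite{Watson} (see also \cite{BD}).

\begin{thmnonum}[Watson]
Suppose that $k \geq 5$, and that the positive integer $n$ is represented by
$Q$ over every $\Z_{\ell}$ but not over $\Z$. Then $n \ll D^{5/(k-4) + 1/k}$
if $k \leq 9$, and $n \ll_{k} D$ if $k \geq 10$.
\end{thmnonum}

For quaternary forms, thresholds were given by Schulze-Pillot \cite{SP} and by
Browning and Dietmann \cite{BD}, and Rouse \cite{Rouse} obtained
$D^{2+\epsilon}$ when $D$ is a fundamental discriminant. For ternary forms,
Duke \cite{Duke} and Blomer \cite{Blomer} obtained thresholds that are large
powers of $D$. Further improvements are due to Waibel \cite{Waibel}. In the
other direction, if $a$ is odd then the form
\begin{equation}
\label{easyexample}
  4x_{1}^{2} + \cdots + 4x_{k-1}^{2} + a x_{k}^{2}
\end{equation}
represents no prime smaller than $a = 2^{2-3k} D$. Watson's threshold therefore
has the right order of magnitude for our problem once $k \geq 10$.

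Our first result gives the maximal order of $P(Q)$, together with the correct
constant, for all $k \geq 4$. Put $c_{k} = 1/(2^{k} d_{k-1})$, where $d_{m}$ is
given by the following table.
\begin{center}
\begin{tabular}{c|cccccccc}
$m \bmod 8$ & $0$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$\\
\hline
$d_{m}$ & $1$ & $2$ & $3$ & $4$ & $4$ & $4$ & $3$ & $2$
\end{tabular}
\end{center}

\begin{thm}
\label{main}
Let $k \geq 4$. Every primitive positive-definite form $Q$ in $k$ variables
satisfies
\[
  P(Q) \leq c_{k} D + O_{k}(D^{1 - 1/500}).
\]
There are such forms, with $D$ arbitrarily large, that represent no odd prime
smaller than $c_{k} D$.
\end{thm}

We deduce this from a statement about individual forms. Let
$w : \Z^{k} \to \Z$ be a surjective linear map. We call the set
$\{ x \in \Z^{k} : w(x) = j \}$ the $j$th \emph{layer} of $w$, and we say that
a layer is \emph{blocked} if some prime divides every value of $Q$ on it. Let
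$j(w)$ be the least $j \geq 0$ for which the $j$th layer is not blocked. (We
will see that $j(w) \leq 2$.) Define
\[
  \lambda(Q) = \sup_{w} \, \min \{ Q(x) : x \in \R^{k},\ w(x) = j(w) \}.
\]
To reach a prime not dividing $2D$, one has to get past the blocked layers. The
next result shows that, on the scale of $D$, nothing else stands in the way.

\begin{thm}
\label{each}
If $Q$ is a primitive positive-definite form in $k \geq 4$ variables, then
\[
  \lambda(Q) \leq P(Q) \leq \lambda(Q) + O_{k}(D^{1 - 1/500}).
\]
\end{thm}

We now turn to ternary forms, for which $D$ is always even. For a prime
$\ell \mid D$, let $U_{\ell}$ be the set of units represented by $Q$ over
$\Z_{\ell}$. If $Q$ is primitive, this is a non-empty union of square classes.
Let $\kappa(Q)$ be the product over $\ell \mid D$ of the proportion of the
square classes of $\Z_{\ell}^{\times}$ that lie in $U_{\ell}$. Then
$\kappa(Q) \geq 2^{-\omega(D) - 1} \gg_{\epsilon} D^{-\epsilon}$, where
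$\omega$ counts distinct prime factors. Write $\pi_{Q}(X)$ for the number of
primes up to $X$ that $Q$ represents.

\begin{thm}
\label{ternary}
If $Q$ is a primitive positive-definite ternary form and $X \geq D$, then
\[
  \pi_{Q}(X) = \kappa(Q) \Li(X)
  + O_{\epsilon}\left( X^{\epsilon} \left( X^{7/8} + \sqrt{DX} \right) \right).
\]
\end{thm}

This is an asymptotic formula for $X \geq D^{1+\epsilon}$, and
\eqref{easyexample} shows that the exponent $1$ cannot be lowered.

\begin{cor}
\label{minima}
Let $Q$ be a primitive positive-definite form in $k \geq 3$ variables, with
diagonal coefficients $m_{1} \leq m_{2} \leq \cdots \leq m_{k}$. Then
\[
  P(Q) \ll_{k,\epsilon} (m_{1} m_{2} m_{k})^{1+\epsilon}.
\]
In particular, $P(Q) \ll_{\epsilon} D^{1+\epsilon}$ when $k = 3$.
\end{cor}

\begin{cor}
\label{sqfree}
If $k \geq 3$ and $D$ is squarefree, then
$P(Q) \ll_{k,\epsilon} D^{3/k + \epsilon}$.
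\end{cor}

\begin{rem}
We have not been able to remove the $\epsilon$ for ternary forms, and we do not
know whether Theorem~\ref{each} holds for $k = 3$. Our method says nothing
about binary forms.
\end{rem}

The primes we are looking for may be required to have prescribed Legendre
symbols modulo all the prime factors of an integer of size about $\sqrt{D}$. We
control them with the following theorem from the recent preprint \cite{OpenAI}
(see also \cite[Corollary 14.1]{Liu}). It is the only result we quote in the
proofs that is not classical, and all of the results above rely on it.

\begin{thmnonum}[``The quasi-Riemann hypothesis'']
No Dirichlet $L$-function has a zero in the half-plane $\RE(s) > 7/8$.
\end{thmnonum}

To prove Theorem~\ref{ternary}, we bound the Petersson norm of the cuspidal
part of the theta series of $Q$, and deduce that its coefficients are small in
mean square. Petersson norms were used for representation problems in
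\cite{SP}, \cite{Duke} and \cite{Blomer}. Rouse \cite{Rouse} showed, for
quaternary forms of fundamental discriminant, that a strong bound results from
counting short vectors in the dual lattice, and Waibel \cite{Waibel} treated
general levels using the expansions at all cusps. As in the work of Khayutin,
Nelson and Steiner \cite{KNS}, the norm is governed by pairs of vectors of
equal length. The sum and difference of such a pair are orthogonal, and in
dimension three this lets us count the pairs with no loss beyond
$D^{\epsilon}$.

In four or more variables there are two cases. If the lattice has a ternary
sublattice of discriminant much smaller than $D$ on which $Q$ is primitive,
then Theorem~\ref{ternary} applies. If not, the lattice is a stack of widely
spaced layers, each of very small discriminant, and we use the circle method to
find a prime on the first layer that is not blocked.

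The paper is arranged as follows. Section~\ref{back} collects notation and
standard facts. In Section~\ref{pet} we estimate the Petersson norm, and in
Section~\ref{pfternary} we prove Theorem~\ref{ternary} and its corollaries.
Section~\ref{poly} treats prime values of ternary quadratic polynomials.
Theorems~\ref{main} and \ref{each} are proved in Section~\ref{pfmain}.

\section{Background and notation}
\label{back}

The letters $p$ and $\ell$ denote primes, and $e(x) = e^{2 \pi i x}$. Implied
constants may depend on $k$ and on $\epsilon$, and the value of $\epsilon$ may
change from line to line.

We give $L = \Z^{k}$ the inner product $(x,y) = x^{T} A y$. Thus
$|x|^{2} = 2Q(x)$, the lattice $L$ has covolume $\sqrt{D}$, and $L$ has index
$D$ in its dual $L^{*}$. For lattices $M$ and $M'$, we write $(M,M')$ for the
group generated by all inner products between them. The level $N$ of $Q$ is the
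least positive integer with $N Q(L^{*}) \subseteq \Z$. If $N_{0}$ is the
exponent of $L^{*}/L$, then $(L^{*}, L^{*}) = N_{0}^{-1} \Z$, and $N$ is
$N_{0}$ or $2N_{0}$. When $Q$ is primitive and ternary, the smallest elementary
divisor of $A$ is at most $2$ and the largest is $N_{0}$. In this case,
\begin{equation}
\label{ND}
  N \leq 2D \quad \text{ and } \quad D \leq 2N^{2}.
\end{equation}

We need a few facts from the geometry of numbers. By reduction theory (see
\cite[Chapter 12]{Cassels}), $L$ has a basis $e_{1}, \ldots, e_{k}$ for which
the numbers $m_{i} = Q(e_{i})$ satisfy
\begin{equation}
\label{reduced}
  m_{1} \leq \cdots \leq m_{k} \quad \text{ and } \quad
  m_{1} \cdots m_{k} \ll D.
\end{equation}
Let $M$ be any lattice, with covolume $V$ and successive minima
$s_{1} \leq s_{2} \leq \cdots$. If $\xi$ is a primitive vector of $M^{*}$, then
\begin{equation}
\label{perp}
  M \cap \xi^{\perp} \text{ has covolume } V |\xi|.
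\end{equation}
At most two primitive vectors of $M$ are shorter than $s_{2}$. If $M$ has rank
two, it has $O(1 + R^{2}/V)$ primitive vectors of length at most $R$. If $M$
has rank three, then
\begin{equation}
\label{count}
  \# \{ u \in M : 0 < |u| \leq R \} \ll
  \frac{R}{s_{1}} + \frac{R^{2}}{s_{1} s_{2}} + \frac{R^{3}}{V},
\end{equation}
and a dyadic decomposition gives
\begin{equation}
\label{inversesq}
  \sum_{\substack{u \in M \\ s_{2} \leq |u| \leq 2R}} \frac{1}{|u|^{2}}
  \ll \frac{\log(2 + R/s_{1})}{s_{1} s_{2}} + \frac{R}{V}.
\end{equation}

Suppose next that $Q$ is ternary. Its theta series
$\theta_{Q}(\tau) = \sum_{n} r_{Q}(n) e(n \tau)$ is a modular form of weight
$3/2$ on $\Gamma_{0}(N)$, with a character that depends only on $D$ (see
\cite{Shimura}). Let $E = \sum_{Q'} w_{Q'} \theta_{Q'}$ be the average over the
classes $Q'$ in the genus of $Q$, with weights $w_{Q'}$ proportional to
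$1/\#{\rm Aut}(Q')$ and summing to $1$. Write
\[
  \theta_{Q} = E + C, \qquad r_{Q}(n) = a_{E}(n) + a_{C}(n).
\]
Siegel's theorem \cite{Siegel} states that, for $n \geq 1$,
\begin{equation}
\label{siegel}
  a_{E}(n) = 4 \sqrt{2} \pi \sqrt{\frac{n}{D}} \prod_{\ell} \beta_{\ell}(n),
\end{equation}
where the primes are taken in increasing order and
\[
  \beta_{\ell}(n) = \lim_{i \to \infty} \ell^{-2i}
  \# \{ x \in L/\ell^{i} L : Q(x) \equiv n \bmod \ell^{i} \}.
\]

We will use the following form of Poisson summation twice.

\begin{lem}
\label{poisson}
Let $Q$ be a positive-definite ternary form, not necessarily primitive, and let
$f(x) = Q(x) + (x,\xi) + n_{0}$ with $\xi \in L^{*}$ and $n_{0} \in \Z$. For
coprime integers $a$ and $c \geq 1$, and for $v \in L^{*}$, put
\[
  G(a,v;c) = \sum_{x \in L/cL} e\left( \frac{a f(x) + (x,v)}{c} \right).
\]
If $\RE(z) > 0$, then
\[
  \sum_{x \in L} e\left( \frac{a f(x)}{c} \right) e^{-\pi z |x+\xi|^{2}}
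  = \frac{1}{c^{3} \sqrt{D} z^{3/2}} \sum_{v \in L^{*}} G(a,v;c)
  e\left( \frac{(\xi,v)}{c} \right) e^{-\pi |v|^{2}/(c^{2} z)}.
\]
Moreover, $|G(a,v;c)|^{2} \leq c^{3} [L^{*} : L + cL^{*}] \leq c^{3} D$. If
$f = Q$, then $G(a,v;c) = 0$ unless $2v \in L + cL^{*}$.
\end{lem}

\begin{proof}
The identity follows by applying Poisson summation to each coset of $cL$ in
$L$. Let $K = L \cap cL^{*}$. Expanding the square and substituting $x + h$ for
one of the variables gives
\[
  |G(a,v;c)|^{2} = c^{3} \sum_{h \in K/cL}
  e\left( \frac{a Q(h) + (h, a\xi + v)}{c} \right).
\]
The group $K/cL$ is isomorphic to the kernel of multiplication by $c$ on
$L^{*}/L$. Its order is therefore that of the cokernel, namely
$[L^{*} : L + cL^{*}]$. Since $(K,K) \subseteq c\Z$, the summand is a character
of $K$, and this character must be trivial if $G(a,v;c) \neq 0$. If $\xi = 0$,
its square is $h \mapsto e((h,2v)/c)$. Hence $2v \in cK^{*} = cL^{*} + L$.
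\end{proof}

Finally, let $\chi$ be a Dirichlet character modulo $q$, and let
$\delta_{\chi}$ be $1$ if $\chi$ is principal and $0$ otherwise. Inserting the
quasi-Riemann hypothesis into the explicit formula (as in
\cite[Chapters 19 and 20]{Davenport}) gives, for $X \geq 2$,
\begin{equation}
\label{pnt}
  \sum_{p \leq X} \chi(p) \log p = \delta_{\chi} X + O(X^{7/8} \log^{2}(qX)).
\end{equation}

\section{Petersson norms of ternary theta series}
\label{pet}

Throughout this section $Q$ is a primitive positive-definite ternary form. Our
goal is to bound
\[
  \| C \|^{2} = \iint_{\Gamma_{0}(N) \backslash \HH}
  |C(x+iy)|^{2} y^{3/2} \, \frac{dx \, dy}{y^{2}}.
\]
The expansion of $\theta_{Q}$ at a cusp involves a lattice that lies between
$L$ and $L^{*}$. We first count pairs of vectors of equal length in such a
lattice.

\begin{lem}
\label{pairs}
Let $g$ be a positive divisor of $N$, let $M = L + gL^{*}$, and let $V$ be the
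covolume of $M$. For every $R > 0$,
\[
  \# \{ (u,u') \in M \times M : 0 < |u| = |u'| \leq R \}
  \ll N^{\epsilon} \frac{g}{V} (R + R^{4}).
\]
\end{lem}

\begin{proof}
We begin with the geometry of $M$. We have $M^{*} = L^{*} \cap g^{-1} L$, so
$gM^{*} \subseteq M$ and $(M^{*},M^{*}) \subseteq g^{-1} \Z$. A sublattice of
$M^{*}$ of rank $r$ therefore has covolume at least $g^{-r/2}$. Applying
\eqref{perp} to $M^{*}$ and to $M$, we find that the successive minima of $M$
satisfy
\begin{equation}
\label{minimaM}
  s_{1} \geq V/g \quad \text{ and } \quad s_{1} s_{2} \geq V/\sqrt{g}.
\end{equation}
Also $s_{1} \geq N^{-1/2}$, because $M \subseteq L^{*}$. Put
$\mathcal{L} = \log(2 + R \sqrt{N})$, so that
$\mathcal{L} \ll N^{\epsilon} (1+R)$.

Define $\sigma > 0$ by $(M,M) = \sigma \Z$. From
$gL^{*} \subseteq M \subseteq L^{*}$ we get
$1/N \leq \sigma \leq 2g^{2}/N$. Moreover,
$[L^{*} : M] \geq \gcd(g,N_{0}) \geq g/2$, and so \eqref{ND} gives
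$V = [L^{*} : M]/\sqrt{D} \gg g/N$. Hence
\begin{equation}
\label{sigma}
  \sigma/V \ll g.
\end{equation}

By \eqref{count} and \eqref{minimaM}, there are $O(g V^{-1} (R + R^{3}))$ pairs
with $u' = \pm u$. For any other pair, $u + u'$ and $u - u'$ are nonzero,
orthogonal, and of length at most $2R$. They are positive multiples of
primitive vectors of $M$, so the number of these pairs is at most
\begin{equation}
\label{offdiag}
  8R^{2} \sum_{\substack{(a,b) = 0 \\ |a| \leq |b| \leq 2R}} \frac{1}{|a| |b|},
\end{equation}
where $a$ and $b$ run over primitive vectors of $M$.

Fix $a$, and define $\rho(a) > 0$ by $(\Z a,M) = \rho(a) \Z$. The vector
$a/\rho(a)$ is primitive in $M^{*}$, so the rank two lattice
$M \cap a^{\perp}$ has covolume $V |a|/\rho(a)$. Each $b$ in \eqref{offdiag} is
a primitive vector of this lattice with $|b| \geq \max(|a|, s_{2})$. Splitting
the range of $|b|$ dyadically, we obtain
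\[
  \sum_{b} \frac{1}{|b|} \ll \frac{1}{\max(|a|,s_{2})} + \frac{R \rho(a)}{V |a|}.
\]
Thus \eqref{offdiag} is $O(R^{2} \Sigma_{1} + R^{3} V^{-1} \Sigma_{2})$, where
\[
  \Sigma_{1} = \sum_{|a| \leq 2R} \frac{1}{|a| \max(|a|,s_{2})}
  \quad \text{ and } \quad
  \Sigma_{2} = \sum_{|a| \leq 2R} \frac{\rho(a)}{|a|^{2}},
\]
both sums being over primitive vectors. By \eqref{inversesq} and
\eqref{minimaM},
\[
  \Sigma_{1} \ll \frac{\mathcal{L}}{s_{1} s_{2}} + \frac{R}{V}
  \ll \frac{\mathcal{L} \sqrt{g} + R}{V}.
\]

To bound $\Sigma_{2}$, write $\rho(a) = d \sigma$ with $d$ a positive integer.
We have $g a/\rho(a) \in gM^{*} \subseteq M$, and $a$ is primitive, so
$g/(d \sigma)$ is an integer. Thus $d$ divides the integer
$g/\sigma \leq N^{2}$, and there are $O(N^{\epsilon})$ possibilities for $d$.
Fix one, and let $M_{d} = M \cap d \sigma M^{*}$. Every primitive $a$ with
$\rho(a) = d\sigma$ is a primitive vector of $M_{d}$. Since
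$(M_{d},M_{d}) \subseteq d \sigma \Z$, the nonzero vectors of $M_{d}$ have
length at least $\sqrt{d \sigma}$. If $t = [M : M_{d}]$, then
$t (M,M) \subseteq (M_{d},M) \subseteq d \sigma \Z$, and so $d \mid t$. The
covolume of $M_{d}$ is therefore at least $dV$. By \eqref{inversesq} applied to
$M_{d}$, and then \eqref{sigma}, this value of $d$ contributes
\[
  \ll d \sigma \left( \frac{\mathcal{L}}{d \sigma} + \frac{R}{dV} \right)
  \ll \mathcal{L} + gR
\]
to $\Sigma_{2}$. Hence $\Sigma_{2} \ll N^{\epsilon} (\mathcal{L} + gR)$, and
the lemma follows.
\end{proof}

\begin{prop}
\label{norm}
We have $\| C \|^{2} \ll N^{1+\epsilon} D^{-1/2}$.
\end{prop}

\begin{proof}
Let $\gamma = \left[ \begin{smallmatrix} a & b \\ c & d \end{smallmatrix}
\right]$ run over representatives of $\Gamma_{0}(N) \backslash \SL_{2}(\Z)$,
chosen with $c > 0$. We have $\gamma \tau = a/c + iz$ with
$z = i/(c (c\tau + d))$, so Lemma~\ref{poisson} gives
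\[
  \theta_{Q}(\gamma \tau) = \left( \frac{c\tau + d}{i} \right)^{3/2}
  \sum_{v \in L^{*}} \phi_{\gamma}(v) e(Q(v) \tau), \qquad
  \phi_{\gamma}(v) = \frac{G(a,v;c) \, e(d Q(v)/c)}{c^{3/2} \sqrt{D}}.
\]
Let $F_{Q,\gamma}(\tau)$ be the sum of the terms
$\phi_{\gamma}(v) e(Q(v)\tau)$ with $v \neq 0$. The constant term
$\phi_{\gamma}(0)$ depends only on the genus of $Q$, so it cancels in
$C = \theta_{Q} - E$. Writing $\tau = x+iy$, we get
\[
  |C(\gamma \tau)|^{2} \IM(\gamma \tau)^{3/2} \leq 2 y^{3/2}
  \left( |F_{Q,\gamma}(\tau)|^{2} + \sum_{Q'} w_{Q'} |F_{Q',\gamma}(\tau)|^{2}
  \right).
\]
We obtain $\| C \|^{2}$ by summing the left side over $\gamma$ and integrating
over any fundamental domain for $\SL_{2}(\Z)$. We average over $N$ consecutive
translates of the standard one. All the forms $Q'$ are primitive and have the
same level and discriminant as $Q$, so it suffices to bound
$\sum_{\gamma} I_{\gamma}$, where
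\[
  I_{\gamma} = \frac{1}{N} \int_{\sqrt{3}/2}^{\infty} \int_{-1/2}^{N - 1/2}
  |F_{Q,\gamma}(x+iy)|^{2} \, \frac{dx \, dy}{\sqrt{y}}.
\]

Let $g = \gcd(c,N)$, so that $L + cL^{*}$ is the lattice $M$ of
Lemma~\ref{pairs}. By Lemma~\ref{poisson}, $\phi_{\gamma}(v)$ vanishes unless
$u = 2v$ lies in $M$, and
$|\phi_{\gamma}(v)|^{2} \leq [L^{*} : M]/D = V/\sqrt{D}$. Each $Q(v)$ lies in
$N^{-1} \Z$, so the integral over $x$ retains only the pairs of vectors of
equal length. Therefore
\[
  I_{\gamma} \leq \frac{V}{\sqrt{D}}
  \sum_{\substack{u, u' \in M \\ |u| = |u'| > 0}}
  \int_{\sqrt{3}/2}^{\infty} e^{-\pi |u|^{2} y/2} \, \frac{dy}{\sqrt{y}}
  \ll \frac{V}{\sqrt{D}} \sum_{\substack{u, u' \in M \\ |u| = |u'| > 0}}
  \frac{e^{-|u|^{2}/2}}{|u|}.
\]
Here $|u| \geq N^{-1/2}$. Applying Lemma~\ref{pairs} in dyadic ranges gives
$I_{\gamma} \ll N^{\epsilon} g/\sqrt{D}$.

The cosets correspond to the points $(c:d)$ of the projective line over
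$\Z/N\Z$. At most $N^{2}/(g \varphi(N)) \ll N^{1+\epsilon}/g$ of them have
$\gcd(c,N) = g$. Summing over the divisors $g$ of $N$ finishes the proof.
\end{proof}

\begin{cor}
\label{meansquare}
For $X \geq D$ we have
$\sum_{n \leq X} |a_{C}(n)|^{2} \ll X^{3/2 + \epsilon} D^{-1/2}$.
\end{cor}

\begin{proof}
Parseval's identity gives
\[
  \sum_{n \leq X} |a_{C}(n)|^{2} \ll X^{1/2} \int_{1/X}^{\infty} \int_{0}^{1}
  |C(x+iy)|^{2} y^{3/2} \, \frac{dx \, dy}{y^{2}}.
\]
Fix $\tau \in \HH$. If $\gamma \in \Gamma_{0}(N)$ has bottom row $(c,d)$ and
$\IM(\gamma \tau) \geq 1/X$, then $c\tau + d$ is a primitive vector of squared
length at most $X \, \IM(\tau)$ in the lattice $\Z N \tau + \Z$, which has
covolume $N \, \IM(\tau)$. The region of integration thus meets each
$\Gamma_{0}(N)$-orbit in $O(1 + X/N)$ points, and this is $O(X/N)$ by
\eqref{ND}. Hence the sum is $O(X^{3/2} N^{-1} \| C \|^{2})$, and we apply
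Proposition~\ref{norm}.
\end{proof}

\section{Proof of Theorem~\ref{ternary}}
\label{pfternary}

Let $Q$ be a primitive positive-definite ternary form. Call a prime $p$
\emph{admissible} if $p \nmid D$ and $p \in U_{\ell}$ for every $\ell \mid D$.
Every prime represented by $Q$ either divides $D$ or is admissible.

\begin{lem}
\label{eis}
If $p$ is admissible, then $a_{E}(p) \gg (pD)^{-\epsilon} \sqrt{p/D}$.
\end{lem}

\begin{proof}
We estimate the factors in \eqref{siegel}. Let $\chi$ be the non-principal real
character modulo $8pD$ given by the Kronecker symbol
$\left( \frac{-8pD}{\cdot} \right)$. If $\ell \nmid pD$, then
$\beta_{\ell}(p) = 1 + \chi(\ell)/\ell$. The product of these factors is
$\gg L(1,\chi) \gg (pD)^{-\epsilon}$, by Siegel's lower bound
\cite[Chapter 21]{Davenport}. Modulo $p$, the form $Q$ has $p^{2} - 1$
nonsingular zeros, so $\beta_{p}(p) \geq 1 - p^{-2}$.

If $\ell$ is odd and $\ell \mid D$, then $Q$ has rank one or two modulo $\ell$.
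The congruence $Q(x) \equiv p \pmod{\ell}$ is soluble, so it has $2\ell^{2}$
solutions in the first case and at least $\ell(\ell - 1)$ in the second. These
are nonsingular because $(x,x) \equiv 2p \not\equiv 0 \pmod{\ell}$. Hence
$\beta_{\ell}(p) \geq 1 - 1/\ell$.

Finally, scaling $x$ by units shows that $\beta_{2}$ is constant on the square
class $p + 8\Z_{2}$. Its value there is $8^{-2}$ times the number of solutions
of $Q(x) \equiv p \pmod{8}$ in $L/8L$, and there is at least one solution.
Multiplying these bounds gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ternary}]
Expand the indicator function of each $U_{\ell}$ in the characters of
$\Z_{\ell}^{\times}/(\Z_{\ell}^{\times})^{2}$. This expresses the indicator
function of the admissible primes as a linear combination of
$2^{\omega(D) + 1}$ real characters modulo $4D$. The coefficients are at most
$1$ in absolute value, and the principal character has coefficient
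$\kappa(Q)$. By \eqref{pnt} and partial summation, the number of admissible
primes up to $X$ is
\[
  \kappa(Q) \Li(X) + O(X^{7/8 + \epsilon}).
\]

It remains to count the admissible primes that are not represented. There are
at most $D \leq \sqrt{DX}$ of them up to $D$. Let $D \leq Y \leq X$, and
suppose that $B$ of them lie in $(Y,2Y]$. Each satisfies
$a_{C}(p) = -a_{E}(p)$, so Lemma~\ref{eis} and Corollary~\ref{meansquare} give
\[
  B \, \frac{Y^{1 - \epsilon}}{D} \ll \frac{Y^{3/2 + \epsilon}}{\sqrt{D}}.
\]
Thus $B \ll Y^{\epsilon} \sqrt{DY}$, and summing over $Y = D, 2D, 4D, \ldots$
proves the theorem.
\end{proof}

To pass to more variables, we need short vectors whose values avoid a given set
of primes. A \emph{fixed prime divisor} of an integer polynomial is a prime
that divides all of its values at integer points.

\begin{lem}
\label{sieve}
Suppose that $f \in \Z[t_{1}, \ldots, t_{r}]$ has degree at most two and no
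fixed prime divisor, and let $m \geq 1$. Then $f(t)$ is coprime to $m$ for some
$t \in \Z^{r}$ with $0 \leq t_{i} \leq 9^{\omega(m)}$ for all $i$.
\end{lem}

\begin{proof}
For each $\ell \mid m$, choose $u \in \Z^{r}$ with $\ell \nmid f(u)$. The
polynomial $f(t_{1}, u_{2}, \ldots, u_{r})$ vanishes modulo $\ell$ on
$\nu_{\ell} \leq \min(2, \ell - 1)$ classes $t_{1} \bmod \ell$. By
inclusion-exclusion, among any $T$ consecutive integers at least
\[
  T \prod_{\ell \mid m} \left( 1 - \frac{\nu_{\ell}}{\ell} \right)
  - \prod_{\ell \mid m} (1 + \nu_{\ell}) \geq 3^{-\omega(m)} T - 3^{\omega(m)}
\]
avoid all of these classes. We may therefore fix $t_{1}$ in the required range
so that no $\ell \mid m$ is a fixed divisor of the resulting polynomial in
$t_{2}, \ldots, t_{r}$. This is the only property of $f$ that was used, so we
can treat the other variables in turn.
\end{proof}

\begin{prop}
\label{many}
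Let $Q$ be a primitive positive-definite form in $k \geq 3$ variables, and let
$e_{1}, \ldots, e_{k}$ be a basis of $L$ for which the numbers
$m_{i} = Q(e_{i})$ are non-decreasing. For each $\epsilon > 0$ there is a
constant $X_{0} = X_{0}(k,\epsilon)$ such that $\pi_{Q}(X) \geq \sqrt{X}$
whenever $X \geq X_{0} (m_{1} m_{2} m_{k})^{1+\epsilon}$.
\end{prop}

\begin{proof}
Let $\eta > 0$ be small in terms of $\epsilon$. By Lemma~\ref{sieve}, there is
a vector $v \in L$ with $\gcd(Q(v), m_{1}) = 1$ and
$Q(v) \ll m_{1}^{\eta} m_{k}$. Let $L_{1}$ be the lattice generated by $e_{1}$,
$e_{2}$ and $v$ if these are linearly independent, and by $e_{1}$, $e_{2}$ and
$e_{3}$ otherwise. In both cases $L_{1}$ contains $e_{1}$ and $v$, so the
restriction $Q_{1}$ of $Q$ to $L_{1}$ is a primitive ternary form. By
Hadamard's inequality, its discriminant $D_{1}$ is
$O((m_{1} m_{2} m_{k})^{1+\eta})$.

In the stated range we therefore have $D_{1} \leq X^{1 - \delta}$, where
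$\delta > 0$ depends only on $\epsilon$. The error term in
Theorem~\ref{ternary} for $Q_{1}$ is then smaller than $X$ by a fixed power,
while $\kappa(Q_{1}) \gg X^{-\eta}$. Hence
$\pi_{Q}(X) \geq \pi_{Q_{1}}(X) \geq \sqrt{X}$ once $X_{0}$ is large enough.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{minima}]
Take $X = X_{0} (m_{1} m_{2} m_{k})^{1+\epsilon}$ in Proposition~\ref{many}.
Since $D \leq (2m_{k})^{k}$, only $O(\log X)$ primes divide $2D$. So
$P(Q) \leq X$, after enlarging $X_{0}$ if necessary. For the last assertion,
use a basis satisfying \eqref{reduced}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sqfree}]
Take a basis satisfying \eqref{reduced}, and let
$r = \lfloor (k+3)/2 \rfloor$, so that $3 \leq r \leq k$. Suppose that a prime
$\ell$ divides every value of $Q$ on $\Z e_{1} + \cdots + \Z e_{r}$. Then the
Gram matrix has an $r \times r$ block of zeros modulo $\ell$, so its rank
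modulo $\ell$ is at most $2(k-r) \leq k-2$. This forces $\ell^{2} \mid D$.
Hence the restriction of $Q$ to this sublattice is primitive. Since
$1 \leq k/3 \leq k - r + 1$, we have
\[
  (m_{1} m_{2} m_{r})^{k/3} \leq m_{1} m_{2}^{r-2} m_{r}^{k-r+1}
  \leq m_{1} \cdots m_{k} \ll D.
\]
Now apply Proposition~\ref{many} to the restriction, with $X$ a large multiple
of $D^{3/k + \epsilon}$. As before, $2D$ has fewer than $\sqrt{X}$ prime
factors.
\end{proof}

\section{Prime values of ternary quadratic polynomials}
\label{poly}

In this section we show that a ternary quadratic polynomial of small
discriminant takes prime values soon after its minimum. We use the
Hardy--Littlewood method, and we make no attempt to optimize the exponents.

\begin{prop}
\label{polyprime}
Let $Y$ be larger than a suitable absolute constant, and put $H = Y^{24/25}$.
Let $f \in \Z[x_{1},x_{2},x_{3}]$ be a quadratic polynomial with no fixed prime
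divisor, whose quadratic part is positive-definite of discriminant
$\Delta \leq Y^{1/100}$. Suppose that the minimum $m$ of $f$ on $\R^{3}$
satisfies $0 \leq m \leq Y$. Then at least $\sqrt{Y}$ primes in the interval
$I = (m + H, m + 2H]$ are values of $f$.
\end{prop}

\begin{proof}
Let $L$ be the lattice of the quadratic part, so that
$f(x) = \frac{1}{2} |x + \xi|^{2} + m$ for some $\xi \in L^{*}$. Let $r(n)$ be
the number of solutions of $f(x) = n$, put $W = Y^{1/40}$, and define
\[
  T(\alpha) = \sum_{n} r(n) e^{-2 \pi (n-m)/H} e(n \alpha), \qquad
  \mathfrak{S}(n) = \sum_{c \leq W} \sum_{\substack{a \bmod c \\ \gcd(a,c) = 1}}
  \frac{G(a,0;c)}{c^{3}} e\left( -\frac{an}{c} \right).
\]
Lemma~\ref{poisson} gives $\mathfrak{S}(n) \ll \sqrt{\Delta W}$. We first show
that, for integers $n \in I$,
\begin{equation}
\label{approx}
  r(n) = 4 \sqrt{2} \pi \sqrt{\frac{n-m}{\Delta}}
  \left( \mathfrak{S}(n) + \mathcal{E}(n) \right), \quad \text{ where } \quad
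  \sum_{n \in I} |\mathcal{E}(n)|^{2} \ll \frac{\Delta^{2} H}{W}.
\end{equation}

If $\alpha = a/c + \beta$, then $T(\alpha)$ is $e(m \beta)$ times the sum
evaluated in Lemma~\ref{poisson}, with $z = 1/H - i\beta$. Note that
\[
  \RE\left( \frac{1}{c^{2} z} \right) = \frac{H}{c^{2} (1 + H^{2} \beta^{2})}
  \quad \text{ and } \quad
  \sum_{v \in L^{*}} e^{-\pi |v|^{2}/2}
  = \sqrt{8 \Delta} \sum_{x \in L} e^{-2 \pi |x|^{2}} \ll \sqrt{\Delta}.
\]
By Dirichlet's approximation theorem, every $\alpha$ can be written in this way
with $c \leq \sqrt{H}$ and $|\beta| \leq 1/(c \sqrt{H})$. The real part above
is then at least $1/2$, and so
\[
  T(\alpha) \ll \sqrt{\Delta} \, (c|z|)^{-3/2}.
\]
Let $\mathfrak{M} \subset \R/\Z$ be the union of the disjoint arcs given by
$c \leq W$ and $|\beta| \leq W^{2}/H$, and let $\mathfrak{m}$ be its
complement. By Bessel's inequality,
\begin{align*}
  \sum_{n} \left| \int_{\mathfrak{m}} T(\alpha) e(-n\alpha) \, d\alpha
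  \right|^{2}
  &\ll \Delta \sum_{c > W} \frac{1}{c^{2}} \int_{\R} \frac{d\beta}{|z|^{3}}
  + \Delta \sum_{c \leq W} \frac{1}{c^{2}} \int_{|\beta| > W^{2}/H}
  \frac{d\beta}{|z|^{3}}\\
  &\ll \frac{\Delta H^{2}}{W}.
\end{align*}

On $\mathfrak{M}$ we have $\RE(1/(c^{2} z)) \geq H/(2W^{6})$, and nonzero
vectors of $L^{*}$ satisfy $|v|^{2} \geq 1/\Delta$. The terms with $v \neq 0$
therefore contribute $O(1)$ to $T(\alpha)$. For $u > 0$, Fourier inversion
gives
\[
  \int_{|\beta| \leq W^{2}/H} z^{-3/2} e(-u \beta) \, d\beta
  = 4 \sqrt{2} \pi \sqrt{u} \, e^{-2 \pi u/H} + O(\sqrt{H}/W).
\]
It follows that, for $n \in I$,
\[
  \int_{\mathfrak{M}} T(\alpha) e(-n\alpha) \, d\alpha
  = 4 \sqrt{2} \pi \sqrt{\frac{n-m}{\Delta}} \, e^{-2\pi (n-m)/H}
  \mathfrak{S}(n) + O(\sqrt{H/W}).
\]
Since $H < n - m \leq 2H$, this proves \eqref{approx}.

Now consider $\Sigma = \sum_{p \in I} \mathfrak{S}(p) \log p$, and suppose that
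fewer than $\sqrt{Y}$ primes in $I$ are values of $f$. Every other prime in $I$
has $\mathfrak{S}(p) = -\mathcal{E}(p)$, so the Cauchy--Schwarz inequality
gives
\begin{equation}
\label{upper}
  \Sigma \ll \left( \frac{\Delta H}{\sqrt{W}} + \sqrt{Y \Delta W} \right)
  \log Y \ll H Y^{-1/400} \log Y.
\end{equation}

We evaluate $\Sigma$ in a second way. The primes in $I$ lie between $W$ and
$3Y$. Splitting them into residue classes and using \eqref{pnt}, we find for
$c \leq W$ and $\gcd(a,c) = 1$ that
\[
  \sum_{p \in I} e\left( -\frac{ap}{c} \right) \log p
  = \frac{\mu(c)}{\varphi(c)} H + O(c \, Y^{7/8} \log^{2} Y).
\]
Let $B(c)$ be the sum of $c^{-3} G(a,0;c)$ over the reduced residues $a$ modulo
$c$. This function is multiplicative, and
$|B(c)| \leq \varphi(c) \sqrt{\Delta} \, c^{-3/2}$. Hence
\begin{align*}
  \Sigma &= H \sum_{c=1}^{\infty} \frac{\mu(c) B(c)}{\varphi(c)}
  + O\left( H \sqrt{\Delta/W} + W^{3} Y^{7/8} \log^{2} Y \right)\\
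  &= H \prod_{\ell} \left( 1 - \frac{B(\ell)}{\ell - 1} \right)
  + O(H Y^{-1/400}).
\end{align*}
If $\ell \nmid \Delta$, then $L + \ell L^{*} = L^{*}$, and the factor at $\ell$
is at least $1 - \ell^{-3/2}$ by Lemma~\ref{poisson}. In general
$B(\ell) = \ell \rho_{\ell} - 1$, where $\rho_{\ell}$ is the proportion of
$x \bmod \ell$ with $\ell \mid f(x)$, and so the factor equals
$(1 - \rho_{\ell})/(1 - 1/\ell)$. Since $f$ is quadratic and has no fixed prime
divisor, we have $\rho_{\ell} \leq 2/\ell$ for odd $\ell$, and
$\rho_{2} \leq 7/8$. Every factor is therefore at least $1/4$, and the product
is $\gg 4^{-\omega(\Delta)} \gg Y^{-1/1000}$. For large $Y$ this contradicts
\eqref{upper}.
\end{proof}

\section{Proof of Theorems~\ref{main} and \ref{each}}
\label{pfmain}

Let $Q$ be a primitive positive-definite form in $k \geq 4$ variables. We
identify a surjective linear map $L \to \Z$ with a primitive vector
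$w \in L^{*}$. Let $L_{w} = L \cap w^{\perp}$, and let $D_{w}$ be the
discriminant of the restriction of $Q$ to $L_{w}$. By \eqref{perp} we have
$D_{w} = D |w|^{2}$. The minimum of $Q$ on the real hyperplane $(w,x) = j$ is
attained at $jw/|w|^{2}$, and so
\begin{equation}
\label{lambda}
  \lambda(Q) = \sup_{w} \frac{j(w)^{2}}{2 |w|^{2}}
  = \sup_{w} \frac{j(w)^{2} D}{2 D_{w}}.
\end{equation}

\begin{lem}
\label{layers}
Let $w$ be a primitive vector of $L^{*}$.

(a) Any prime that blocks a layer of $w$ divides $2D$.

(b) We have $j(w) \leq 2$, and if $j(w) = 2$ then $D_{w} \geq 6^{k-1}$.

(c) If $j(w) = 1$, then $D_{w} \geq 2^{k-1} d_{k-1}$.

\noindent Consequently, $\lambda(Q) \leq c_{k} D$.
\end{lem}

\begin{proof}
Let $g$ be the greatest common divisor of the values of $Q$ on $L_{w}$. Then
$(L_{w},L_{w}) \subseteq g\Z$, and $j(w) = 0$ if and only if $g = 1$.

Suppose that an odd prime $\ell$ blocks the layer containing $v$. For
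$x \in L_{w}$ we have $Q(v+x) + Q(v-x) - 2Q(v) = 2Q(x)$, and so $\ell \mid g$.
In a basis of $L$ extending a basis of $L_{w}$, the Gram matrix then has a
$(k-1) \times (k-1)$ block of zeros modulo $\ell$. Hence $\ell \mid D$, which
proves (a).

Next, a prime $\ell \mid g$ cannot block the $j$th layer if $\ell \nmid j$. If
it did, then by homogeneity $Q$ would vanish on all of $L/\ell L$, contrary to
primitivity. So no odd prime blocks the first or the second layer. Suppose that
$g > 1$ and that the first layer is blocked. It is then blocked by $2$, and $g$
is odd. The second layer has the same image in $L/2L$ as $L_{w}$, so $2$ does
not block it, and $j(w) = 2$. Furthermore, for $v$ in the first layer and
$x, y \in L_{w}$, the integer
\[
  (x,y) = Q(v+x+y) - Q(v+x) - Q(v+y) + Q(v)
\]
is even. Every entry of the Gram matrix of $L_{w}$ is therefore divisible by
$2g \geq 6$. This proves (b).

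If $j(w) = 1$, then $g \geq 2$ and the Gram matrix of $L_{w}$ is $g$ times that
of an even lattice of rank $k-1$. For (c), it is enough to check that a
positive-definite even lattice $K$ of rank $r$ has discriminant $d \geq d_{r}$.
Milgram's formula \cite[Appendix 4]{MH} states that
\[
  \sum_{v \in K^{*}/K} e(|v|^{2}/2) = \sqrt{d} \, e(r/8).
\]
If $d = 1$, this gives $r \equiv 0 \pmod{8}$. If $d = 2$, the sum is
$1 + \zeta$ with $|\zeta| = 1$. Its absolute value forces it to equal
$1 \pm i$, so $r \equiv \pm 1 \pmod{8}$. If $d = 3$, the sum is $1 + 2\zeta$
and must equal $\pm i \sqrt{3}$, so $r \equiv \pm 2 \pmod{8}$. This proves (c).

Finally, the terms of \eqref{lambda} with $j(w) = 1$ are at most $c_{k} D$.
Those with $j(w) = 2$ are at most $(4/3^{k-1}) 2^{-k} D$, which is less than
$c_{k} D$ because $4/3^{k-1} \leq 4/27 < 1/d_{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{each}]
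Suppose that $Q(x) = P(Q)$, and let $w \in L^{*}$ be primitive. By
Lemma~\ref{layers}(a), the layers containing $x$ and $-x$ are not blocked.
Hence $|(w,x)| \geq j(w)$, and so $Q(x) \geq j(w)^{2}/(2|w|^{2})$. This proves
the lower bound.

For the upper bound, choose a basis satisfying \eqref{reduced}. By
Corollary~\ref{minima}, we may assume that $D$ is large in terms of $k$. If
$m_{k-1} > D^{1/400}$, then since $k - 1 \geq 3$ we have
\[
  m_{1} m_{2} m_{k} \ll D/m_{k-1} < D^{1 - 1/400},
\]
and Corollary~\ref{minima} gives $P(Q) \ll D^{1 - 1/500}$.

Suppose instead that $m_{k-1} \leq D^{1/400}$. Let $w \in L^{*}$ be the vector
with $(w,e_{k}) = 1$ and $(w,e_{i}) = 0$ for $i < k$, and let $j = j(w)$.
Choose $v_{0}$ in the $j$th layer of the form
\[
  v_{0} = \frac{jw}{|w|^{2}} + \sum_{i < k} y_{i} e_{i}, \qquad
  |y_{i}| \leq \frac{1}{2}.
\]
This layer is not blocked, so the polynomial
$Q(v_{0} + \sum_{i<k} t_{i} e_{i})$ has no fixed prime divisor. By
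Lemma~\ref{sieve}, there is a vector $v = v_{0} + \sum_{i<k} t_{i} e_{i}$ with
$t_{i} \ll m_{1}$ and $\gcd(Q(v), 2m_{1}) = 1$. Since $w$ is orthogonal to
$e_{1}, \ldots, e_{k-1}$,
\[
  Q(v) = \frac{j^{2}}{2|w|^{2}} + O(m_{1}^{2} m_{k-1})
  \leq \lambda(Q) + O(D^{3/400}).
\]
In particular, $Q(v) \leq D$ by Lemma~\ref{layers}.

Let $f(x) = Q(v + x_{1} e_{1} + x_{2} e_{2} + x_{3} e_{3})$. A fixed prime
divisor of $f$ would divide both $f(0) = Q(v)$ and the second difference of $f$
in $x_{1}$, which is $2m_{1}$. So $f$ has no fixed prime divisor. Its quadratic
part has discriminant at most $8 m_{1} m_{2} m_{3} \leq 8D^{3/400} \leq
D^{1/100}$, and its real minimum lies between $0$ and $Q(v)$.
Proposition~\ref{polyprime}, with $Y = D$, shows that $Q$ represents at least
$\sqrt{D}$ primes not exceeding $Q(v) + 2D^{24/25}$. They cannot all divide
$2D$, and so $P(Q) \leq \lambda(Q) + O(D^{24/25})$.
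\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The upper bound follows from Theorem~\ref{each} and Lemma~\ref{layers}. For the
examples, note that the root lattices $A_{1}$, $A_{2}$, $A_{3}$, $D_{4}$,
$D_{5}$, $E_{6}$, $E_{7}$ and $E_{8}$ have discriminants $2$, $3$, $4$, $4$,
$4$, $3$, $2$ and $1$. Adding copies of $E_{8}$ to one of them gives an
integer-valued form $Q_{0}$ in $k-1$ variables with discriminant $d_{k-1}$. For
any odd $a \geq 1$, the form
\[
  2Q_{0}(x_{1}, \ldots, x_{k-1}) + a x_{k}^{2}
\]
represents $2$ and $a$, so it is primitive. Its discriminant is
$D = 2^{k} d_{k-1} a$, and all of its odd values are at least $a = c_{k} D$.
\end{proof}

\end{document}
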